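\documentclass[11pt]{report}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\chapter}[hang]{\bfseries\huge}{\thechapter}{2pc}{}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\SI}[1]{\Sigma^0_{#1}}
\newcommand{\PI}[1]{\Pi^0_{#1}}
\newcommand{\DE}[1]{\Delta^0_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\jump}[1]{\emptyset^{(#1)}}
\DeclareMathOperator{\Val}{Val}

\title{Component-wise Completeness for Automata and Oracles}
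\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when complete equivalence relations and preorders exist under
component-wise reducibility, and how simple they can be. We show that
isomorphism and elementary equivalence of automatic equivalence structures are
complete for $\PI 1$ equivalence relations, answering a question of Ianovski,
Miller, Ng and Nies. We then prove, for arbitrary oracles $X$ and $Y$, that the
$\PI 1(Y)$ equivalence relations have a complete member under $X$-computable
reductions if and only if the $Y$-computable sets do, and likewise for
preorders. For $X\le_T Y$ this happens exactly when every $Y$-computable
function is bounded by an $X$-computable one. Thus under computable reductions
a complete relation exists precisely when $Y$ is hyperimmune-free, and the only
$\DE n$ oracles whose reductions admit a $\PI n$-complete equivalence relation
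are those of degree $\mathbf 0^{(n-1)}$. We also show that the characterisation
by bounds fails without the hypothesis $X\le_T Y$.
\end{abstract}

\tableofcontents

\chapter{Introduction}

\begin{center}
\begin{tabular}{rl}
\textsc{Glendower}&I can call spirits from the vasty deep.\\
\textsc{Hotspur}&Why, so can I, or so can any man;\\
&But will they come when you do call for them?
\end{tabular}

\vspace{0.3cm}
\hfill William Shakespeare, \emph{Henry IV, Part 1}
\end{center}
\vspace{0.8cm}

\noindent A completeness theorem makes two claims at once: that a class of
problems has a hardest member, and that some problem we already care about is
such a member. For sets of natural numbers the first claim is rarely in doubt.
Equivalence relations are less obliging. A reduction between them must send
each point to a point without being told what it will later be compared with,
and under this discipline either claim may fail.

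Ianovski \cite{Ianovski}, and Ianovski, Miller, Ng and Nies \cite{IMNN}, showed
what happens on the universal side of the arithmetical hierarchy. There is a
complete $\PI 1$ equivalence relation, namely equality of polynomial time
functions, and there is no complete $\PI n$ equivalence relation for $n\ge 2$.
We strengthen both halves of this theorem.

The first half invites us to ask how much computing power must be built into
the objects being compared. We show that finite automata are enough.
Isomorphism of automatic equivalence structures is a complete $\PI 1$
equivalence relation, and so is their elementary equivalence. This answers
Question 6.2 of \cite{IMNN} and the question posed immediately after it. It
even suffices to consider equivalence relations on $\NN^d$, for a fixed $d$,
defined by comparing coordinates with each other and with constants. On the way
we meet a complete relation that mentions no machine at all: that of two
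polynomials with natural coefficients taking the same set of values.

The second half is a failure of relativisation, since $\PI n$ is $\PI 1$
relative to $\jump{n-1}$. There are two oracles in play, an oracle $Y$ for the
relations and an oracle $X$ for the reductions, and one would like to know which
pairs admit a complete relation. We give a criterion for all pairs: there is a
complete $\PI 1(Y)$ equivalence relation, or preorder, if and only if there is
a complete $Y$-computable \emph{set}. When $X\le_T Y$ this says that every
$Y$-computable function is bounded by an $X$-computable one. Existence at level
one and non-existence above it are both special cases. The criterion also
extends the non-existence theorem, previously known for $\jump{n-2}$-computable
reductions, to every oracle strictly below $\jump{n-1}$. This is optimal, as
with $\jump{n-1}$ natural complete relations appear.

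\section{Outline}

In Chapter~\ref{ch:prelim} we fix our terms and prove the two lemmas on which
the rest depends. In Chapter~\ref{ch:lit} we review earlier work. In
Chapter~\ref{ch:one} we obtain complete $\PI 1$ relations from polynomials and
from automatic structures (Theorem~\ref{thm:automatic} and
Corollary~\ref{cor:automatic}). In Chapter~\ref{ch:n} we prove the criterion
(Theorems~\ref{thm:criterion} and~\ref{thm:bounds}), apply it to $\PI n$, extend
the result on automatic structures to trees of every finite height, and examine
oracles $X$ that do not lie below $Y$. Chapter~\ref{ch:end} records what remains
open.

\chapter{Preliminaries}\label{ch:prelim}

Let $P$ and $U$ be binary relations on $\NN$. A \emph{component-wise reduction}
from $P$ to $U$ is a function $f$ such that for all $x$ and $y$:
\begin{equation}
Pxy\iff Uf(x)f(y).
\end{equation}
Let $\cR$ be a class of functions and $\Gamma$ a class of relations. We call $U$
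\emph{$\cR$-hard} for $\Gamma$ if every member of $\Gamma$ reduces to $U$ by a
function in $\cR$, and \emph{$\cR$-complete} if moreover $U\in\Gamma$. For
classes of sets the same words refer to many-one reductions. If $\cR$ consists
of the $X$-computable functions we write $X$-hard and $X$-complete, and if $X$
is computable we drop the prefix.

\section{Notation and terminology}

We write $\Phi^Y_e$ for the $e$th partial function computable in $Y$, and
$W^Y_e$ for the $e$th set r.e.\ in $Y$. A second subscript limits the number of
steps. Sets are identified with their characteristic functions. By Post's
theorem $\PI n=\PI 1(\jump{n-1})$ and $\DE n=\DE 1(\jump{n-1})$. A set $Y$ is
\emph{hyperimmune-free} if every $Y$-computable function is bounded by a
computable one.

The interval $[a,b]$ consists of integers. For a binary relation or function
$R$, we write $R\res x$ for its restriction to $[0,x]^2$. Finite objects are
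coded by numbers in a standard primitive recursive way, denoted $\la\cdot\ra$.
When we define a relation on a computable set of codes, all other numbers are
read as coding one fixed object of the same kind.

The \emph{symmetric fragment} of a preorder $P$ is the equivalence relation
$\{(x,y)\mid Pxy\wedge Pyx\}$.

\section{Intuition}

A $\PI 1(Y)$ preorder is revealed to us gradually. For each $x$ we must wait
until the approximation looks like a preorder on $[0,x]$, and if we are
following a bad index we may wait for ever. A complete preorder has to follow
all indices at once. One remedy is to let the reduction announce how long to
wait, but this time is only $Y$-computable and may outgrow every available
reduction. We will instead have the reduction announce \emph{which earlier
elements} lie below $x$ when the wait is over. Until then $x$ imitates the join
of those elements. The gain is that the size of this announcement is bounded in
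terms of $x$ alone.

A different difficulty arises when we code a sequence of sets $A_x$ into
concrete structures. The code for the fact $n\in A_x$ tends to retain a trace of
the computation that established it, so equal sets receive different codes. We
avoid this by using a single computation for all $x\le n$. The part that depends
on $x$ then only has to read one binary digit of the result.

\section{Basic results}

The first observation is Proposition 2.4 of \cite{Ianovski}, whose proof does
not depend on the class of reductions.

\begin{proposition}\label{prop:sym}
A reduction from an equivalence relation $E$ to a preorder $U$ is also a
reduction to the symmetric fragment of $U$. Hence the symmetric fragment of an
$\cR$-complete $\PI 1(Y)$ or $\DE 1(Y)$ preorder is $\cR$-complete for the
equivalence relations of the same class.
\end{proposition}
\begin{proof}
We have $Exy$ if and only if $Exy\wedge Eyx$, and both classes are closed under
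intersection.
\end{proof}

The recursion in the next proof is modelled on those of
\cite[Proposition 3.1]{CDSS} and \cite[Theorem 5.1]{Ianovski}. What we add is
that one sequence of sets serves all preorders, by reductions that are primitive
recursive in a $Y$-computable set.

\begin{lemma}\label{lem:universal}
For every $Y$ there is a uniformly $Y$-computable sequence of sets $(S_a)$ with
the following property. For every $\PI 1(Y)$ preorder $P$ there are a number $e$
and a $Y$-computable $D\subseteq\NN^2$ such that:
\[
Pxy\iff S_{\la e,x,D\res x\ra}\subseteq S_{\la e,y,D\res y\ra}.
\]
\end{lemma}
\begin{proof}
Fix $e$ and regard $W^Y_e$ as a set of pairs. Put $s_{-1}=-1$, and let $s_k$ be
the least $s>s_{k-1}$ such that $[0,k]^2\setminus W^Y_{e,s}$ is a preorder on
$[0,k]$. Call this preorder $Q_k$. It may be that only finitely many $s_k$ are
defined. Nevertheless $Y$ can decide, uniformly in $e$, whether a given $s$ is
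one of the $s_k$, and if so it can find $k$ and $Q_k$.

If $s_k$ is defined and $\alpha\subseteq\NN^2$, define subsets of $[0,k]$ by
recursion on $x$:
\[
G_k(x,\alpha)=
\begin{cases}
\{j\le k\mid Q_kjx\}&\text{if }x\le k,\\
\bigcup\{G_k(z,\alpha)\mid z<x,\ (z,x)\in\alpha\}&\text{if }x>k.
\end{cases}
\]
Note that $G_k(x,\alpha)=G_k(x,\alpha\res x)$. For finite $\alpha$ let:
\[
S_{\la e,x,\alpha\ra}=\{\la s_k,j\ra\mid k\ge 0,\ s_k\text{ is defined},\
j\in G_k(x,\alpha)\}.
\]
By the preceding paragraph these sets are uniformly $Y$-computable.

Now suppose that $P=\NN^2\setminus W^Y_e$ is a preorder. The enumeration is
eventually correct on each $[0,k]^2$, so every $s_k$ is defined. Moreover:
\begin{enumerate}
\item[(i)] if $x,y\le k\le m$ and $Q_mxy$, then $Q_kxy$;
\item[(ii)] $Pxy$ holds if and only if $Q_kxy$ for all $k\ge\max(x,y)$.
\end{enumerate}
Let $D=\{(z,x)\mid z<x\wedge Q_xzx\}$, which is $Y$-computable, and write
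$G_k(x)$ for $G_k(x,D)$. We must show that $Pxy$ holds if and only if
$G_k(x)\subseteq G_k(y)$ for all $k$.

If $\neg Pxy$, choose $k\ge\max(x,y)$ with $\neg Q_kxy$. Then
$x\in G_k(x)\setminus G_k(y)$.

For the other direction fix $k$. By (ii) it suffices to prove, by induction on
$m=\max(x,y,k)$, that $Q_mxy$ implies $G_k(x)\subseteq G_k(y)$. If $m=k$ this is
the transitivity of $Q_k$. Suppose $m>k$ and $x\ne y$. If $y=m$ then $(x,y)\in
D$, and the inclusion holds by the definition of $G_k(y)$. If $x=m$, consider
any $z$ with $(z,x)\in D$. We have $Q_mzx$ and $Q_mxy$, hence $Q_mzy$. By (i),
$Q_{m'}zy$ holds for $m'=\max(z,y,k)<m$, so $G_k(z)\subseteq G_k(y)$ by
induction. Taking the union over these $z$ gives $G_k(x)\subseteq G_k(y)$.
\end{proof}

In particular we recover the relativised form of the representation in
\cite{CDSS}.

\begin{corollary}\label{cor:rep}
For every $\PI 1(Y)$ preorder $P$ there is a uniformly $Y$-computable sequence
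$(A_x)$ such that $Pxy\iff A_x\subseteq A_y$.
\end{corollary}

The second lemma is the device for sharing one computation among many sets.

\begin{lemma}\label{lem:table}
Given a sequence of sets $(A_x)$, let $T(n)=\sum_{x\le n}A_x(n)2^x$ and:
\[
L_x=\{(n,t)\mid n<x\wedge n\in A_x\}\cup
\{(n,t)\mid n\ge x\wedge\lfloor t/2^x\rfloor\text{ is odd}\}.
\]
Then $n\in A_x$ if and only if $(n,T(n))\in L_x$. Furthermore $L_x$ is the union
of the images of finitely many affine maps $\NN^2\to\NN^2$ with natural
coefficients. These maps, and a decision procedure for $L_x$, can be computed
from $x$ and the finite set $A_x\cap[0,x-1]$.
\end{lemma}
\begin{proof}
For $n\ge x$ the binary digit of $T(n)$ in position $x$ is $A_x(n)$, which gives
the first claim. The maps are $(m,u)\mapsto(n,u)$ for each $n<x$ in $A_x$, and
$(m,u)\mapsto(m+x,\,2^{x+1}u+2^x+r)$ for each $r<2^x$.
\end{proof}

\chapter{Literature Review}\label{ch:lit}

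Our results draw on two lines of work, one concerned with whether complete
relations exist and the other with the isomorphism problem for structures
presented by automata.

\section{Completeness in Computability Theory}

Cholak, Dzhafarov, Schweber and Shore \cite{CDSS} represented each $\PI 1$
preorder as inclusion on a uniformly computable sequence of sets. Ianovski
\cite[Theorems 5.2 and 5.5]{Ianovski} proved that equality of quadratic time
functions and inclusion of polynomial time sets are complete for $\PI 1$
equivalence relations and preorders respectively. The non-existence of
$\PI n$-complete equivalence relations for $n\ge 2$ is Theorem 5.9 there, and is
credited to Miller and Ng. These results appear in \cite{IMNN}, where Corollary
3.8 gives the stronger statement that no $\PI n$ equivalence relation is
$\jump{n-2}$-hard for the $\DE n$ equivalence relations. The resulting failure
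of relativisation is remarked on in \cite[Section 13]{Blog}.

Miller and Ng \cite{MN} recovered completeness by weakening the reducibility.
They showed that equality of $\SI{n-1}$ sets is $\PI n$-complete under finitary
reductions, which handle any finite number of points at a time. We will see that
the same relation is complete under full reductions with oracle $\jump{n-1}$.
Fokina, Rossegger and San Mauro \cite{FRS} studied the oracles that compute a
reduction between two given equivalence relations; here the target is not given
in advance.

Hyperimmune-free degrees were investigated by Miller and Martin \cite{MM}. By
work of Jockusch and Martin (see \cite{Jockusch}), $Y$ is hyperimmune-free
exactly when every $Y$-computable set is truth-table reducible to $Y$. The
running time argument in our Theorem~\ref{thm:bounds} is a version of this
classical idea.

\section{Isomorphism in Automata Theory}

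Kuske, Liu and Lohrey \cite{KLL} proved that isomorphism of automatic
equivalence structures is $\PI 1$-complete as a \emph{set of pairs}, and that
isomorphism of automatic trees of height at most $h\ge 2$ is
$\PI{2h-3}$-complete in the same sense. Following an encoding of Honkala, they
turn the two sides $a,b$ of a Diophantine equation into a class size, and
conceal the non-solutions by adding classes for all pairs with $a\ne b$. We use
this idea in Chapter~\ref{ch:one}, and their induction on height in
Section~\ref{sec:trees}. Ganardi and Khoussainov \cite{GK} described the
automatic equivalence structures of polynomial growth in terms of polynomials.
They showed that isomorphism is undecidable for these, but decidable when the
growth is quadratic.

Question 6.2 of \cite{IMNN} asks whether the first theorem of \cite{KLL} holds
component-wise. The distinction is a real one: Proposition~\ref{prop:variables}
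gives a closely related problem that is complete as a set of pairs but not as an
equivalence relation.

\chapter{The case of \texorpdfstring{$\PI 1$}{Pi 01}}\label{ch:one}

We first code an arbitrary $\PI 1$ preorder into the values of polynomials, and
then realise these values as the sizes of equivalence classes. All polynomials
have coefficients in $\NN$, and their variables range over $\NN$.

\section{\texorpdfstring{$\PI 1$}{Pi 01} and Value Sets of Polynomials}

Let $\Val(p)$ be the set of values of a polynomial $p$. For a finite list $F$
of polynomials, let $\Val(F)$ be the union of their value sets. We will use the
polynomial:
\[
\pi(a,b)=(a+b)^2+a.
\]
It is injective, since $(a+b)^2\le\pi(a,b)<(a+b+1)^2$. We also need the theorem
of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: for every r.e.\
predicate $R(\bar w)$ there are polynomials $p,q$ such that $R(\bar w)$ holds if
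and only if $p(\bar w,\bar z)=q(\bar w,\bar z)$ for some $\bar z$.

\begin{lemma}\label{lem:lists}
There are constants $k$ and $\delta\ge 4$ with the following property. For every
$\PI 1$ preorder $P$ we can compute from $x$ a non-empty finite list $F_x$ of
polynomials in $k$ variables, of degree at most $\delta$ and with all values at
least $2$, such that:
\[
Pxy\iff\Val(F_x)\subseteq\Val(F_y).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:universal} with $Y=\emptyset$, there is a uniformly computable
sequence $(A_x)$ on which inclusion is a complete $\PI 1$ preorder. It suffices
to treat this one preorder. Let $T$ and $L_x$ be as in Lemma~\ref{lem:table}. As
$T$ is computable, there are polynomials $p,q$ such that:
\[
T(n)=t\iff\exists\bar z\ \ p(n,t,\bar z)=q(n,t,\bar z).
\]
Define:
\begin{align*}
C(n,a,b)&=\pi(n,\pi(a,b))+2,\\
H(n,t,\bar z)&=C(n,p(n,t,\bar z),q(n,t,\bar z)),\\
J&=\{C(n,a,b)\mid n,a,b\in\NN,\ a\ne b\},\\
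N_n&=\{H(n,t,\bar z)\mid p(n,t,\bar z)=q(n,t,\bar z)\}.
\end{align*}
The sets $N_n$ are non-empty. As $C$ is injective, they are disjoint from each
other and from $J$. None of this depends on $x$.

The list $F_x$ begins with $C(n,a,a+b+1)$ and $C(n,a+b+1,a)$, whose values make
up $J$. It continues with the polynomials obtained by substituting each of the
affine maps of Lemma~\ref{lem:table} for $(n,t)$ in $H$. The degrees and the
number of variables are bounded independently of $x$, and:
\[
\Val(F_x)=J\cup\{H(n,t,\bar z)\mid(n,t)\in L_x,\ \bar z\text{ arbitrary}\}.
\]
If $p\ne q$ at $(n,t,\bar z)$ then $H(n,t,\bar z)\in J$. If $p=q$ there, then
$t=T(n)$, so $(n,t)\in L_x$ holds if and only if $n\in A_x$. Therefore:
\[
\Val(F_x)=J\cup\bigcup_{n\in A_x}N_n.
\]
It follows that $\Val(F_x)\subseteq\Val(F_y)$ if and only if $A_x\subseteq A_y$.
\end{proof}

\begin{theorem}\label{thm:poly}
Inclusion of value sets of polynomials is complete for $\PI 1$ preorders. This
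remains so for polynomials of degree at most $2\delta+2$.
\end{theorem}
\begin{proof}
We first check that the relation is $\PI 1$. If $p(\bar y)=m$ and $y_i>m$, then
every monomial of $p$ containing $y_i$ vanishes at $\bar y$, so $y_i$ may be
replaced by $0$. Hence we can decide whether $m\in\Val(p)$ by trying arguments
no larger than $m$.

It remains to merge a list $F=(r_1,\dots,r_l)$ from Lemma~\ref{lem:lists} into a
single polynomial. With new variables $a,b,c,u,e_1,\dots,e_l$, let:
\[
p_F=\pi\Big(a+b+c+\sum_ie_i,\ \ abu+\sum_ie_ir_i(\bar y)\Big).
\]
Let $s$ be the first argument of $\pi$. If $s=0$ the second argument is $0$. If
$s=1$ its possible values are $0$ and the members of $\Val(F)$. If $s\ge 2$ it
can be any number, as we see by taking $a=b=1$, $c=s-2$ and all $e_i=0$. Thus:
\begin{equation}\label{eq:merge}
\Val(p_F)=\{\pi(0,0),\pi(1,0)\}\cup\{\pi(s,m)\mid s\ge 2,\ m\in\NN\}
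\cup\{\pi(1,m)\mid m\in\Val(F)\}.
\end{equation}
As $0\notin\Val(F_x)$, the map $x\mapsto p_{F_x}$ is the required reduction.
\end{proof}

\begin{corollary}
Equality of value sets of polynomials of degree at most $2\delta+2$ is complete
for $\PI 1$ equivalence relations.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:sym}.
\end{proof}

Merging the list cost us the bound on the number of variables. This loss is
unavoidable, even if the degree is left unrestricted.

\begin{proposition}\label{prop:variables}
For no $k$ is equality of value sets of polynomials in $k$ variables complete
for $\PI 1$ equivalence relations. For all large $k$ it is nevertheless
$\PI 1$-complete as a set of pairs.
\end{proposition}
\begin{proof}
Let $\mathcal W\subseteq 2^\NN$ consist of $\emptyset$ and the sets
$\{r(\bar y)\mid y_1,\dots,y_k\ge 2\}$, for polynomials $r$ in $k$ variables.
The least element of such a set is $r(2,\dots,2)$, and for each $m$ only
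finitely many $r$ have $r(2,\dots,2)\le m$. So every sequence of distinct
members of $\mathcal W$ converges to $\emptyset$, and $\mathcal W$ is countable
and compact. According as each variable is $0$, $1$ or at least $2$, the value
set of a polynomial in $k$ variables is a union of $3^k$ members of
$\mathcal W$. Union is continuous, so all these value sets lie in one countable
compact subset of $2^\NN$.

Let $E$ be equality of polynomial time sets, on clocked indices. No class of $E$
is computable: given such a set and a number $e$, change membership of the
strings of length $t$ whenever $\Phi_{e,t}(e)$ converges, and the set is
unchanged if and only if $\Phi_e(e)$ diverges. Suppose $x\mapsto p_x$ is a
computable reduction of $E$ to equality of value sets in $k$ variables, and let
$\mathcal M=\{\Val(p_x)\mid x\in\NN\}$. If $\Val(p_x)$ were isolated in
$\mathcal M$, we could decide $Exy$ from a fixed initial segment of
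$\Val(p_y)$. Hence $\mathcal M$ has no isolated points. Its closure is then
uncountable, a contradiction.

The second claim is the argument of \cite{KLL}. Choose $p,q$ so that
$p(e,\bar z)=q(e,\bar z)$ is solvable if and only if $\Phi_e(e)$ converges. Let
$F$ list the two polynomials whose values make up $J$, and let $F^e$ be $F$
followed by $C(0,p(e,\bar z),q(e,\bar z))$. By \eqref{eq:merge},
$\Val(p_F)=\Val(p_{F^e})$ if and only if $\Phi_e(e)$ diverges, and the number of
variables does not depend on $e$.
\end{proof}

\section{\texorpdfstring{$\PI 1$}{Pi 01} and Automatic Equivalence Structures}

A relational structure is \emph{automatic} if its domain is a regular language
and its relations are recognised by finite automata reading their arguments
synchronously. It is presented to us by these automata. An \emph{equivalence
structure} is a set with an equivalence relation on it. We use the following
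standard facts, for which see \cite[Sections 2 and 3]{KLL}. First order
definable relations in an automatic structure are effectively automatic, and the
first order theory is uniformly decidable. In particular we can decide whether a
presentation is that of an equivalence structure $\cE$. If it is, we can compute
the number $h_\cE(m)\in\NN\cup\{\aleph_0\}$ of classes of any given size
$m\in\NN\cup\{\aleph_0\}$.

\begin{definition}
An equivalence structure $\cE$ is a \emph{summand} of $\cE'$ if it is isomorphic
to the restriction of $\cE'$ to a union of classes. An \emph{order formula} is a
Boolean combination of inequalities $u<v$, where $u$ and $v$ are variables or
numerals. An equivalence structure is \emph{order-definable in dimension $d$} if
its domain is $\NN^d$ and its relation is given by an order formula.
\end{definition}

The structure $(\NN,<)$ is automatic in unary notation. Writing $d$ unary
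numbers on parallel tracks therefore turns an order formula, effectively, into
an automatic presentation. Its domain has at most $(n+1)^d$ words of length at
most $n$.

\begin{theorem}\label{thm:automatic}
The summand relation on automatic equivalence structures is complete for $\PI 1$
preorders. There is a $d$ such that this remains so for the structures
order-definable in dimension $d$.
\end{theorem}
\begin{proof}
The relation is $\PI 1$, since $\cE$ is a summand of $\cE'$ if and only if
$h_\cE(m)\le h_{\cE'}(m)$ for all $m\in\NN\cup\{\aleph_0\}$.

Let $P$ be a $\PI 1$ preorder, let $F_x=(r_1,\dots,r_l)$ be given by
Lemma~\ref{lem:lists}, and let $d=k+\delta+3$. Write each $r_i$ as a sum of
$M_i$ monomials with coefficient $1$, allowing repetitions. Consider a tuple in
$\NN^d$:
\[
(c,\ i,\ y_1,\dots,y_k,\ j,\ v_1,\dots,v_\delta).
\]
Call it \emph{good} if $1\le i\le l$, $1\le j\le M_i$ and, where
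$y_{a_1}\cdots y_{a_g}$ is the $j$th monomial of $r_i$:
\[
v_1<y_{a_1}\wedge\dots\wedge v_g<y_{a_g}\wedge v_{g+1}=\dots=v_\delta=0.
\]
Here $g=0$ for the constant monomial. In $\cE_x$, two good tuples are equivalent
if they agree on $c$, $i$ and $\bar y$, and every other tuple forms a class of
its own. This relation is given by an order formula computable from $x$.

For each $c$, each $i\in[1,l]$ and each $\bar y$ there are exactly
$r_i(\bar y)$ choices of $(j,\bar v)$ that give a good tuple. The coordinate $c$
is free, and infinitely many tuples are not good. Hence:
\begin{equation}\label{eq:sizes}
h_{\cE_x}(m)=
\begin{cases}
\aleph_0&\text{if }m\in\Val(F_x)\cup\{1\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
As $1\notin\Val(F_x)$, the structure $\cE_x$ is a summand of $\cE_y$ if and only
if $\Val(F_x)\subseteq\Val(F_y)$, that is, if and only if $Pxy$.
\end{proof}

\begin{corollary}\label{cor:automatic}
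Isomorphism and elementary equivalence of automatic equivalence structures are
both complete for $\PI 1$ equivalence relations, even for structures
order-definable in dimension $d$. So is elementary equivalence of all automatic
structures with one binary relation.
\end{corollary}
\begin{proof}
Isomorphism is the symmetric fragment of the summand relation, so
Proposition~\ref{prop:sym} applies. Elementary equivalence is $\PI 1$ because
the theories are uniformly decidable. The existence of a class of a given finite
size is a first order property, so by \eqref{eq:sizes} the structures $\cE_x$
and $\cE_y$ are elementarily equivalent if and only if they are isomorphic.
\end{proof}

\chapter{The case of \texorpdfstring{$\PI n$}{Pi 0n}}\label{ch:n}

We turn to the question of existence. It is no harder to treat $\PI 1(Y)$ for an
arbitrary $Y$ than to treat $\PI n$, so we do that first.

\section{A criterion for completeness}

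Call a non-empty class $\cR$ of total functions \emph{closed} if it contains
every function primitive recursive in one of its members. The $X$-computable
functions form a closed class for every $X$, as do the primitive recursive
functions.

\begin{theorem}\label{thm:criterion}
For every set $Y$ and every closed class $\cR$, the following are equivalent.
\begin{enumerate}
\item There is an $\cR$-complete $\PI 1(Y)$ preorder.
\item There is an $\cR$-complete $\PI 1(Y)$ equivalence relation.
\item There is an $\cR$-complete $\DE 1(Y)$ preorder.
\item There is an $\cR$-complete $\DE 1(Y)$ equivalence relation.
\item Some $\PI 1(Y)$ preorder is $\cR$-hard for the $\DE 1(Y)$ equivalence
relations with exactly two classes.
\item There is an $\cR$-complete $\DE 1(Y)$ set.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:sym} shows that (1) implies (2) and that (3) implies (4).
Each of (2) and (4) plainly implies (5).

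Suppose $U$ witnesses (5). By Corollary~\ref{cor:rep}, $U$ is inclusion on a
uniformly $Y$-computable sequence $(A_a)$. We claim that the $Y$-computable set
$B=\{\la a,n\ra\mid n\in A_a\}$ witnesses (6). Let $C$ be a $Y$-computable set
other than $\emptyset$ and $\NN$, and let $f\in\cR$ reduce the equivalence
relation with classes $C$ and $\NN\setminus C$ to $U$. Then $A_{f(x)}$ is one
fixed set for all $x\in C$ and another for all $x\notin C$, and neither is
included in the other. Choose $n$ in the first but not the second. Then:
\[
x\in C\iff\la f(x),n\ra\in B.
\]
This also shows that $B$ is neither $\emptyset$ nor $\NN$, so those two sets
reduce to $B$ by constant functions.

Now suppose $B$ witnesses (6). The idea is that a reduction cannot consult $Y$,
but it can write down questions about $B$ and leave the target relation to
answer them. For a finite table $t\colon[0,x]^2\to\NN$, let:
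\[
t^B=\{(y,z)\in[0,x]^2\mid t(y,z)\in B\}.
\]
For every $Y$-computable $D\subseteq\NN^2$ there is an $h\in\cR$ such that
$(y,z)\in D\iff h(y,z)\in B$, and so $(h\res x)^B=D\res x$ for all $x$. The map
$x\mapsto\la h\res x\ra$ is primitive recursive in $h$.

For (1), take the sets $S_a$ of Lemma~\ref{lem:universal} and define:
\[
U\la e,x,t\ra\la e',x',t'\ra\iff
S_{\la e,x,t^B\ra}\subseteq S_{\la e',x',(t')^B\ra}.
\]
This is a $\PI 1(Y)$ preorder. Given a $\PI 1(Y)$ preorder $P$, take $e$ and $D$
from the lemma and $h$ as above. Then $x\mapsto\la e,x,h\res x\ra$ belongs to
$\cR$ and reduces $P$ to $U$.

For (3), let $(\NN,\sqsubseteq)$ be a computable copy of the Fra\"iss\'e limit
of the finite partial orders. Such a copy exists because its theory is decidable
and $\aleph_0$-categorical. Every embedding of a finite partial order into it
extends to any finite partial order containing the given one. For a preorder $q$
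on $[0,x]$, choose $a_0,\dots,a_x$ in turn, where $a_m$ is least such that:
\[
qij\iff a_i\sqsubseteq a_j\qquad\text{for all }i,j\le m.
\]
If $m$ is $q$-equivalent to some $i<m$ then $a_i$ will serve, and otherwise the
extension property supplies a suitable element. Put $\iota(x,q)=a_x$, and put
$\iota(x,q)=0$ if $q$ is not a preorder on $[0,x]$. The function $\iota$ is
computable. Since $a_m$ depends only on $q\res m$, the map
$x\mapsto\iota(x,P\res x)$ reduces any preorder $P$ to $\sqsubseteq$. Define:
\[
U\la x,t\ra\la x',t'\ra\iff\iota(x,t^B)\sqsubseteq\iota(x',(t')^B).
\]
This is a $Y$-computable preorder. Given a $Y$-computable preorder $P$, take $h$
as above for $D=P$. Then $x\mapsto\la x,h\res x\ra$ belongs to $\cR$ and reduces
$P$ to $U$.
\end{proof}

Even for $Y=\emptyset$ the theorem tells us something: completeness at level one
depends on allowing slow reductions.

\begin{corollary}
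No $\PI 1$ equivalence relation or preorder is complete under primitive
recursive reductions.
\end{corollary}
\begin{proof}
Let $(f_e)$ list the unary primitive recursive functions effectively. If $B$ is
computable then so is $\{e\mid f_e(e)\notin B\}$, and no $f_e$ reduces this set
to $B$. Thus (6) fails.
\end{proof}

\section{Where completeness ends}

When the reductions are no more powerful than the relations, the criterion
becomes a comparison of rates of growth.

\begin{theorem}\label{thm:bounds}
Let $X\le_T Y$. The conditions of Theorem~\ref{thm:criterion} hold for
$X$-computable reductions if and only if every $Y$-computable function is
bounded by an $X$-computable function.
\end{theorem}
\begin{proof}
We work with condition (6). Suppose the bounds exist, and let
$B=\{\la e,x,s\ra\mid\Phi^Y_{e,s}(x)=1\}$. If $C=\Phi^Y_e$ is a $Y$-computable
set, the running time of $\Phi^Y_e$ is bounded by some $X$-computable $b$. Then
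$x\mapsto\la e,x,b(x)\ra$ reduces $C$ to $B$.

Conversely, let $B$ be $X$-complete for the $Y$-computable sets and let $g$ be a
$Y$-computable function. Define:
\[
C=\{\la e,n\ra\mid\Phi^X_{e,g(n)}(\la e,n\ra)\text{ converges to a number not
in }B\}.
\]
Since $X\le_T Y$, this set is $Y$-computable, so some total $\Phi^X_e$ reduces
it to $B$. If $\Phi^X_e(\la e,n\ra)$ converged within $g(n)$ steps, we would have
$\la e,n\ra\in C$ if and only if $\Phi^X_e(\la e,n\ra)\notin B$, which is
absurd. Hence the running time of $\Phi^X_e(\la e,n\ra)$, an $X$-computable
function of $n$, bounds $g$.
\end{proof}

\begin{corollary}\label{cor:hif}
There is a complete $\PI 1(Y)$ equivalence relation under computable reductions
if and only if $Y$ is hyperimmune-free. The same holds for preorders, and with
$\DE 1(Y)$ in place of $\PI 1(Y)$.
\end{corollary}

In the arithmetical hierarchy we obtain an exact threshold, with a familiar
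relation becoming complete once it is reached.

\begin{theorem}\label{thm:threshold}
Let $n\ge 2$ and $X\le_T\jump{n-1}$.
\begin{enumerate}
\item If $X<_T\jump{n-1}$, then no $\PI n$ preorder is $X$-hard even for the
$\DE n$ equivalence relations with two classes. In particular neither $\PI n$
nor $\DE n$ has an $X$-complete equivalence relation or preorder.
\item If $X\equiv_T\jump{n-1}$, then inclusion and equality of $\SI{n-1}$ sets
are $X$-complete for $\PI n$ preorders and equivalence relations respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), suppose such a preorder exists. By Theorem~\ref{thm:bounds}, $X$
computes a bound for every $\jump{n-1}$-computable function. For $j<n-1$, one
such function sends $e$ to the running time of $\Phi_e^{\jump j}(e)$, or to $0$
if this diverges. Any bound for it, together with $\jump j$, computes
$\jump{j+1}$. By induction $X\ge_T\jump{n-1}$.

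For (2), let $Z=\jump{n-2}$. The relation $W^Z_i\subseteq W^Z_j$ is $\PI 2(Z)$,
that is, $\PI n$. By Corollary~\ref{cor:rep}, a given $\PI n$ preorder is
inclusion on a uniformly $Z'$-computable sequence $(A_x)$. Take $T$ and $L_x$
from Lemma~\ref{lem:table}. By the limit lemma, $T(m)=\lim_sT_s(m)$ for a
$Z$-computable approximation. Let:
\[
I=\{\la m,s\ra\mid\exists t>s\ T_t(m)\ne T_s(m)\},\qquad
V_x=I\cup\{\la m,s\ra\mid(m,T_s(m))\in L_x\}.
\]
The set $V_x$ is r.e.\ in $Z$. An index for it can be found from $x$ and
$A_x\cap[0,x-1]$, and hence computably in $Z'$.

If $\la m,s\ra\notin I$ then $T_s(m)=T(m)$, so $\la m,s\ra\in V_x$ if and only
if $m\in A_x$. For every $m$ there is such an $s$. Therefore $V_x\subseteq V_y$
if and only if $A_x\subseteq A_y$. The claim about equality follows from
Proposition~\ref{prop:sym}.
\end{proof}

\section{\texorpdfstring{$\PI{2h-3}$}{Pi 0(2h-3)} and Automatic Trees}
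\label{sec:trees}

Now that we know which oracle to allow, we can carry
Corollary~\ref{cor:automatic} up the hierarchy. Trees are rooted, are given by
their ancestor relation, and have height measured in edges. The induction in the
proof is that of \cite{KLL}, which we restate because we need to know the
isomorphism types it produces.

\begin{theorem}\label{thm:trees}
For every $h\ge 2$, isomorphism of automatic trees of height at most $h$ is
$\jump{2h-4}$-complete for $\PI{2h-3}$ equivalence relations. It is not
$X$-complete for any $X<_T\jump{2h-4}$.
\end{theorem}
\begin{proof}
The relation is $\PI{2h-3}$ by \cite[Section 4]{KLL}. The last sentence is
vacuous for $h=2$ and otherwise follows from Theorem~\ref{thm:threshold}. For
hardness we need a notation for trees.

An \emph{object} of rank $1$ is a natural number, and an object of rank $h+1$ is
a non-empty countable set of objects of rank $h$. The tree of a number $m$ is a
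root with $m+1$ leaves. The tree of a set is a root to which we attach
$\aleph_0$ copies of the tree of each member. By induction, the tree of an
object of rank $h$ has height $h$, and objects of that rank are equal if and
only if their trees are isomorphic. We label objects with a number $u$ by
putting $u*m=\pi(u,m)$ and $u*S=\{u*s\mid s\in S\}$. Again by induction, $u*S$
determines both $u$ and $S$.

A \emph{term} of rank $1$ is a polynomial. A term of rank $h+1$ is a finite
union of expressions $\{t\mid\varphi\}_{\bar u}$, each denoting the set of
values of a term $t$ of rank $h$ as the variables $\bar u$ range over the
solutions of an order formula $\varphi$. Both $t$ and $\varphi$ may have other
free variables, and we require the union to be non-empty for all their values.
We omit $\varphi$ when it is always true. If $t$ is a term in which $u$ is not
bound then $u*t$ is given by a term: replace each polynomial $r$ by $\pi(u,r)$.

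From a term and values for its free variables we can compute an automatic
presentation of the tree it denotes. Indeed, a child of a node standing for a
set is specified by a copy number, one expression of the union, and values for
the bound variables satisfying its formula. A leaf under a node standing for
$r(\bar y)$ is specified by a pair $(j,\bar v)$ for the polynomial $r+1$, as in
Theorem~\ref{thm:automatic}. Name each node by its depth and the choices leading
to it, padded with zeros to a fixed format. Both the set of names and the
ancestor relation are then given by order formulas.

For $h=2$ the theorem now follows from Lemma~\ref{lem:lists}, since $\Val(F_x)$
is given by a term of rank $2$. For greater heights we prove the following
statement for all $h\ge 2$.
\begin{quote}
$(\dagger_h)$ For every $\PI{2h-3}$ predicate $R(\bar w)$ there are terms
$S(\bar w)$, $U(m)$ and $U_\infty$ of rank $h$, with free variables as shown,
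such that $U(m)\ne U_\infty$ for all $m$; $S(\bar w)=U_\infty$ if $R(\bar w)$;
and $S(\bar w)=U(m)$ for some $m$ otherwise.
\end{quote}
For $h=2$, write $\neg R(\bar w)$ as $\exists\bar z\ p(\bar w,\bar z)=q(\bar
w,\bar z)$ and let:
\begin{align*}
U_\infty&=\{\pi(a,b)\mid a\ne b\}_{a,b},\\
U(m)&=U_\infty\cup\{\pi(a,a)\mid a\ge m\}_a,\\
S(\bar w)&=U_\infty\cup\{\pi(p(\bar w,\bar z)+t,\ q(\bar w,\bar z)+t)\}_{\bar z,t}.
\end{align*}
If the equation has no solution then $S(\bar w)=U_\infty$. Otherwise
$S(\bar w)=U(m)$, where $m$ is the least value of $p$ at a solution.

Assume $(\dagger_h)$. Let $M(\bar w,u)$ be a $\SI{2h-2}$ predicate, write it as
$\exists v\,R(\bar w,u,v)$ with $R\in\PI{2h-3}$, and take terms for $R$. Define
terms of rank $h+1$:
\[
N=\{u*U(m)\}_{u,m},\qquad O(\bar w)=N\cup\{u*S(\bar w,u,v)\}_{u,v}.
\]
No $u*U_\infty$ belongs to $N$, and as sets:
\begin{equation}\label{eq:objects}
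O(\bar w)=N\cup\{u*U_\infty\mid M(\bar w,u)\}.
\end{equation}
Every $\PI{2h-1}$ predicate has the form $\forall u\,M(\bar w,u)$ for such an
$M$. Replacing $M(\bar w,u)$ by $\forall u'\le u\ M(\bar w,u')$, we may assume
that the $u$ satisfying it form an initial segment of $\NN$. By
\eqref{eq:objects}, the following three terms then witness $(\dagger_{h+1})$:
\[
O(\bar w),\qquad N\cup\{u*U_\infty\mid u<m'\}_u,\qquad N\cup\{u*U_\infty\}_u.
\]

Finally, let $M(e,u)$ say that $u$ belongs to the $e$th $\SI{2h-2}$ set. By
\eqref{eq:objects}, sending $e$ to the tree of $O(e)$ is a computable reduction
from equality of $\SI{2h-2}$ sets to isomorphism of automatic trees of height
$h+1$. By Theorem~\ref{thm:threshold} the former relation is
$\jump{2h-2}$-complete for $\PI{2h-1}$ equivalence relations. This is the
theorem for height $h+1$.
\end{proof}

\section{Completeness from weak oracles}

It is tempting to conjecture that Theorem~\ref{thm:bounds} holds without the
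hypothesis $X\le_T Y$, so that an $X$-complete $\PI 2$ equivalence relation
would exist only for $X\ge_T\emptyset'$. We show that this is false. In fact the
existence of a complete relation does not force $X$ to compute any particular
non-computable set.

We use the cone avoidance theorem of Jockusch and Soare \cite{JS}, in
relativised form: if $Z$ computes no member of a countable family $\cC$, then
every non-empty $\PI 1(Z)$ subclass of $2^\NN$ has a member $G$ such that
$Z\oplus G$ computes no member of $\cC$. The construction below adapts
Kumabe--Slaman forcing (see \cite{SS}), choosing the side conditions by cone
avoidance as in Dzhafarov and Jockusch \cite{DJ}. A related result, for sets
that are not hyperarithmetical, is Woodin's truth-table version of the
Posner--Robinson theorem \cite{Woodin}.

Let $K_0,K_1,\dots$ be the canonical listing of the clopen subsets of $2^\NN$.

\begin{lemma}\label{lem:forcing}
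Let $A$ be any set, $B$ a non-computable set, and $\cC$ a countable family of
non-computable sets. There is a function $f$ that computes no member of $\cC$
and satisfies, for all $n$:
\[
n\in A\iff B\in K_{f(n)}.
\]
\end{lemma}
\begin{proof}
We may assume $B\in\cC$. A \emph{promise} is a pair of sets
$(\hat B,\hat A)$. A finite or infinite sequence of numbers $\tau$ extending
$\sigma$ \emph{keeps} this promise above $\sigma$ if
$n\in\hat A\iff\hat B\in K_{\tau(n)}$ whenever $|\sigma|\le n<|\tau|$.

Starting from the empty string and the empty set, we build strings $\sigma_i$
and increasing finite sets of promises $\mathcal P_i$ such that:
\begin{enumerate}
\item[(i)] the promises in $\mathcal P_i$ have distinct first components, and
the join $Z_i$ of all the sets occurring in $\mathcal P_i$ computes no member of
$\cC$;
\item[(ii)] $\sigma_{i+1}$ properly extends $\sigma_i$, and keeps $(B,A)$ and
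all of $\mathcal P_{i+1}$ above $\sigma_i$.
\end{enumerate}
By (i), $B$ is not a first component in $\mathcal P_i$. Any subset of a finite
set of points of $2^\NN$ can be separated from the remaining points by a clopen
set, so any string can be lengthened while keeping $(B,A)$ and $\mathcal P_i$.
The limit $f=\bigcup_i\sigma_i$ keeps $(B,A)$ everywhere, and keeps
$\mathcal P_{i+1}$ above $\sigma_i$.

At stage $i$ we take the $i$th pair $(e,C)\in\NN\times\cC$ and ensure
$\Phi^f_e\ne C$. Throughout the stage, promises are kept above $\sigma_i$.

Suppose some finite extension $\tau$ of $\sigma_i$ keeps $(B,A)$ and
$\mathcal P_i$, and $\Phi^\tau_e(m)$ converges to a value other than $C(m)$ for
some $m$. Let $\mathcal P_{i+1}=\mathcal P_i$ and extend $\tau$ to a
$\sigma_{i+1}$ satisfying (ii).

Suppose there is no such $\tau$. Choose an initial segment $\rho$ of $B$ that is
not an initial segment of any first component in $\mathcal P_i$. Consider the
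class of promises $(\hat B,\hat A)$ such that $\hat B$ extends $\rho$, and no
two finite extensions of $\sigma_i$ keeping $(\hat B,\hat A)$ and $\mathcal P_i$
make $\Phi_e$ converge to different values on the same input. This is a
$\PI 1(Z_i)$ class, and it contains $(B,A)$. By cone avoidance it has a member
such that $Z_i\oplus\hat B\oplus\hat A$ computes no member of $\cC$. Add this
promise to $\mathcal P_i$ to form $\mathcal P_{i+1}$. Then (i) holds, and we
choose any $\sigma_{i+1}$ satisfying (ii).

In this second case, if $\Phi^f_e$ is total then $Z_{i+1}$ computes it. On input
$m$, search for an extension $\tau$ of $\sigma_i$ keeping $\mathcal P_{i+1}$ on
which $\Phi^\tau_e(m)$ converges. A long enough initial segment of $f$ is one
such string, and all of them give the same value. By (i), $\Phi^f_e\ne C$.
\end{proof}

\begin{theorem}\label{thm:weak}
For every $Y$ and every countable family $\cC$ of non-computable sets, there is
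an $X$ computing no member of $\cC$ such that the conditions of
Theorem~\ref{thm:criterion} hold for $X$-computable reductions. Moreover there
is an $X$ that computes no non-computable arithmetical set and yet admits
$X$-complete $\PI n$ equivalence relations and preorders for every $n\ge 1$.
\end{theorem}
\begin{proof}
If $Y$ is computable take $X=\emptyset$. Otherwise apply Lemma~\ref{lem:forcing}
with $B=Y$ and with $A$ the join of a listing of all the $Y$-computable sets,
and let $X$ be the graph of $f$. The set $\{a\mid Y\in K_a\}$ is $Y$-computable
and $f$ reduces $A$ to it, so it is $X$-complete for the $Y$-computable sets.
This is condition (6).

For the second statement take $B=\emptyset'$ and $A=\jump\omega$, and let $\cC$
consist of the non-computable arithmetical sets. Every arithmetical set reduces
$X$-computably to the $\DE 2$ set $\{a\mid\emptyset'\in K_a\}$. Hence (6) holds
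for $Y=\jump{n-1}$ whenever $n\ge 2$, and it is trivial for $n=1$.
\end{proof}

\begin{corollary}
The oracles $X$ that admit an $X$-complete $\PI 1(Y)$ equivalence relation have
a least Turing degree if and only if $Y$ is hyperimmune-free.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:weak} a least degree could only be $\mathbf 0$. Now apply
Corollary~\ref{cor:hif}.
\end{proof}

\chapter{Conclusion}\label{ch:end}

The contrast between $\PI 1$ and the higher levels has a single cause. The class
$\PI n$ has a complete equivalence relation exactly when $\DE n$ has a complete
set, and this correspondence survives any choice of oracle for the relations or
for the reductions. Theorem~\ref{thm:criterion} also bears on the closing
question of \cite{Ianovski}, which concerns classes with a complete equivalence
relation but no complete preorder. There are no such classes among $\PI 1(Y)$
and $\DE 1(Y)$, for any closed class of reductions.

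At level one, completeness is already present in equivalence relations defined
by comparing the coordinates of tuples of a fixed length. We have not determined
how long the tuples must be. Our constants come from a Diophantine
representation, and the decidability theorem of \cite{GK} shows that structures
of very slow growth will not do.

\begin{question}
What is the least dimension in which isomorphism of order-definable equivalence
structures is complete for $\PI 1$ equivalence relations? Is there a dimension
in which it is undecidable but not complete?
\end{question}

\begin{thebibliography}{IMNN14}

\bibitem[CDSS12]{CDSS}
P.~Cholak, D.~Dzhafarov, N.~Schweber and R.~Shore.
Computably enumerable partial orders.
\emph{Computability} 1:99--107, 2012.

\bibitem[DJ09]{DJ}
D.~Dzhafarov and C.~Jockusch.
Ramsey's theorem and cone avoidance.
\emph{Journal of Symbolic Logic} 74:557--578, 2009.

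\bibitem[FRS19]{FRS}
E.~Fokina, D.~Rossegger and L.~San Mauro.
Measuring the complexity of reductions between equivalence relations.
\emph{Computability} 8, 2019. arXiv:1806.10363.

\bibitem[GK20]{GK}
M.~Ganardi and B.~Khoussainov.
Automatic equivalence structures of polynomial growth.
In \emph{Computer Science Logic (CSL 2020)}, LIPIcs 152, article 21, 2020.

\bibitem[Ian13]{Ianovski}
E.~Ianovski.
\emph{Computable Component-wise Reducibility}.
MSc thesis, University of Auckland. arXiv:1301.7112, 2013.

\bibitem[IMNN14]{IMNN}
E.~Ianovski, R.~Miller, K.~M.~Ng and A.~Nies.
Complexity of equivalence relations and preorders from computability theory.
\emph{Journal of Symbolic Logic} 79:859--881, 2014.
Numbering as in arXiv:1302.0580.

\bibitem[Joc69]{Jockusch}
C.~Jockusch.
Relationships between reducibilities.
\emph{Transactions of the American Mathematical Society} 142:229--237, 1969.

\bibitem[JS72]{JS}
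C.~Jockusch and R.~Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Transactions of the American Mathematical Society} 173:33--56, 1972.

\bibitem[KLL10]{KLL}
D.~Kuske, J.~Liu and M.~Lohrey.
The isomorphism problem on classes of automatic structures.
In \emph{Logic in Computer Science (LICS 2010)}.
Numbering as in the full version, arXiv:1001.2086.

\bibitem[Mat93]{Mat}
Yu.~Matiyasevich.
\emph{Hilbert's Tenth Problem}.
MIT Press, 1993.

\bibitem[MM68]{MM}
W.~Miller and D.~A.~Martin.
The degrees of hyperimmune sets.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}
14:159--166, 1968.

\bibitem[MN16]{MN}
R.~Miller and K.~M.~Ng.
Finitary reducibility on equivalence relations.
\emph{Journal of Symbolic Logic} 81:1225--1254, 2016.

\bibitem[Nie15]{Blog}
A.~Nies, editor.
\emph{Logic Blog 2014}. arXiv:1504.08163, 2015.

\bibitem[SS99]{SS}
R.~Shore and T.~Slaman.
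Defining the Turing jump.
\emph{Mathematical Research Letters} 6:711--722, 1999.

\bibitem[Woo08]{Woodin}
W.~H.~Woodin.
A tt version of the Posner--Robinson theorem.
In \emph{Computational Prospects of Infinity, Part II}. World Scientific, 2008.

\end{thebibliography}
\end{document}
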